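\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\RM}{\mathrm{RM}}

\begin{document}
\title{Two Existential Bounds Beyond Gilbert-Varshamov for Asymmetric Quantum Error-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two existential bounds for asymmetric CSS codes over any finite field. At fixed relative distances and positive rate, they exceed Matsumoto's Gilbert-Varshamov type bounds on the code size by a factor of order $n^2$ for every large length $n$, and of order $n^2\log n$ for infinitely many lengths. The second bound also gives linear codes that exceed the classical Gilbert-Varshamov bound by a factor of order $n\sqrt{\log n}$, which is larger than the factor $n$ of Jiang and Vardy.
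\end{abstract}

\section{Introduction}
A quantum error-correcting code (QECC) has to deal with both bit errors and phase errors, and in many devices one kind is far more frequent than the other. Asymmetric QECCs \cite{ioffe,steaneA} therefore have two distances, $d_x$ and $d_z$. Most of the known ones are Calderbank-Shor-Steane (CSS) codes \cite{cs,steane}, which are built from two nested linear codes.

Let $V(n,D)=\sum_{i=0}^{D}\binom ni(q-1)^i$. The classical Gilbert-Varshamov (GV) bound gives a code of length $n$ and distance $d$ with at least $q^n/V(n,d-1)$ words. For $d$ proportional to $n$, Jiang and Vardy \cite{jv} and Vu and Wu \cite{vw} improved it by a factor of order $n$ with nonlinear codes. Gaborit and Z\'emor \cite{gz} obtained that factor for an infinite family of binary linear codes of rate $1/2$. For linear codes of any rate, the factor $\sqrt n$ of \cite{hao,yz1} was recently raised to $n$ by Yuan and Zhu \cite{yz2,yz3} and by Saglam \cite{saglam}. To our knowledge, no factor of larger order has been shown for binary codes, linear or not.

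GV type bounds for symmetric QECCs appear in \cite{crss,cs,fm}, and Yuan and Zhu \cite{yz2} gained a factor of order $n$ for symmetric stabilizer codes. The asymmetric case was treated by Matsumoto \cite{matsumoto}, whose counting argument was extended to entanglement-assisted codes in \cite{ghmr,matsumoto2}. Define the \emph{gain} of an $[[n,k,d_x,d_z]]_q$ code as
\[
\Gamma=q^{k-n}\,V(n,d_x-1)\,V(n,d_z-1).
\]
The CSS bound and the stabilizer bound of \cite{matsumoto} both guarantee only a bounded gain. Algebraic geometry codes do better over large alphabets \cite{wflx}, but we know of no earlier unbounded gain for qubits at fixed relative distances.

In Section~2 we show that the factor $n$ can be gained in both classical codes of a nested pair at once, so that $\Gamma=\Omega(n^2)$. In Section~3 we prove the main result, Theorem~\ref{th:main}. There each of the two codes gains $n\sqrt{\log n}$, so that $\Gamma=\Omega(n^2\log n)$.

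\section{An existential bound for the CSS codes of every length}
An $[[n,k,d_x,d_z]]_q$ code stores $k$ qudits in $n$ qudits and detects every error whose bit and phase components have weights below $d_x$ and $d_z$, respectively. Let $C_2\subset C_1\subset\F_q^n$ be linear codes of dimensions $k_2<k_1$. If $C_1$ and $C_2^\perp$ have minimum distances at least $d_x$ and $d_z$, then they define a \emph{pure} $[[n,k_1-k_2,d_x,d_z]]_q$ CSS code \cite{cs,steane,wflx}.

Fix $q$ and $\varepsilon>0$, on which constants may depend. We call $\delta$ \emph{admissible} if $\varepsilon\le\delta\le1-1/q-\varepsilon$. Let $h_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta)$. For admissible $\delta$ and $D=\lfloor\delta n\rfloor$ we have the standard estimates
\begin{equation}\label{eq:vol}
\begin{gathered}
V(n,D)\le q^{nh_q(\delta)},\qquad V(n,D)=\Theta\bigl(n^{-1/2}q^{nh_q(\delta)}\bigr),\\
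V(n,D-i)\le\sigma^iV(n,D),
\end{gathered}
\end{equation}
where $\sigma<1$ is a constant. The last one follows by comparing consecutive terms of $V(n,D)$. We also use that a binomial variable with $n$ trials and integer mean equals its mean with probability at least $1/(n+1)$.

A \emph{cone} in an $\F_q$-space $E$ is a set $B\subset E\setminus\{0\}$ closed under multiplication by $\F_q^*$. Let $\nu_j(B)$ be the number of tuples in $B^j$ whose sum lies in $B\cup\{0\}$. For $M\ge1$, we call $B$ \emph{$(M,\eta)$-sparse} if $|B|\le M$ and $\nu_j(B)\le\eta M^j$ for all $j\ge2$.

The idea of exploiting the scarcity of linear relations among low-weight vectors comes from \cite{saglam,yz1,yz2}. Our first lemma combines the inclusion-exclusion approach of \cite{yz1} with a cancellation in the style of Whitney \cite{whitney}.

\begin{lemma}\label{lem:one}
Let $B\subset E$ be a cone, let $W$ be the common kernel of $\rho$ independent uniform linear forms on $E$, and let $\mu\ge q^{-\rho}|B|$. Then
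\[
\Pr[W\cap B=\emptyset]\ge e^{-\mu}-e^{\mu}\sum_{j\ge2}\frac{\nu_j(B)q^{-\rho j}}{j!}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the set of lines spanned by elements of $B$. Call $S\subset\mathcal L$ \emph{closed} if it is linearly independent and its span contains no other line of $\mathcal L$. Among the subsets of $\mathcal L$ lying in $W$, let $Z_0$ count the closed ones of even size and $Z_1$ the independent ones of odd size. If $W\cap B=\emptyset$, then $Z_0-Z_1=1$. Otherwise fix a line of $\mathcal L$ in $W$. Adding or removing this line maps the first family injectively into the second, so $Z_0-Z_1\le0$. Hence the probability is at least $\mathrm E[Z_0-Z_1]$.

An independent set of size $i$ lies in $W$ with probability $q^{-\rho i}$, and there are at most $|\mathcal L|^i/i!$ such sets. If an ordered $i$-tuple of lines does not list a closed set of size $i$, then some $j\ge2$ of its entries contain nonzero vectors with sum in $B\cup\{0\}$. There are at most $\sum_{j\ge2}\binom ij\nu_j(B)|\mathcal L|^{i-j}$ such tuples. With $\mu_0=q^{-\rho}|\mathcal L|\le\mu$ we obtain
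\begin{align*}
\mathrm E[Z_0-Z_1]&\ge\sum_{i\ge0}\frac{(-\mu_0)^i}{i!}-\sum_{i\ge0}\frac{q^{-\rho i}}{i!}\sum_{j=2}^{i}\binom ij\nu_j(B)|\mathcal L|^{i-j}\\
&=e^{-\mu_0}-e^{\mu_0}\sum_{j\ge2}\frac{\nu_j(B)q^{-\rho j}}{j!}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:two}
Let $E_x,E_z$ be spaces with a perfect pairing. Let $B_x\subset E_x$ and $B_z\subset E_z$ be $(M_x,\eta)$- and $(M_z,\eta)$-sparse cones. Let $\rho_x,\rho_z\ge0$ be integers with $k=\dim E_x-\rho_x-\rho_z\ge0$, and let $\mu\ge\max\{M_xq^{-\rho_x},M_zq^{-\rho_z}\}$. If
\begin{equation}\label{eq:two}
e^{4\mu}(2\eta+3\mu q^{-k})<1,
\end{equation}
then there are subspaces $W_x\subset E_x$ and $W_z\subset E_z$ of codimensions $\rho_x$ and $\rho_z$ such that $W_z^\perp\subset W_x$, $W_x\cap B_x=\emptyset$ and $W_z\cap B_z=\emptyset$.
\end{lemma}
\begin{proof}
Let $S$ be the span of $\rho_x$ independent uniform vectors of $E_z$, and put $W_x=S^\perp$. A fixed nonzero vector lies in $S$ with probability at most $q^{-\rho_z-k}$. By Lemma~\ref{lem:one}, the event $\mathcal G$ that $W_x\cap B_x=\emptyset$ and $S\cap B_z=\emptyset$ has probability at least $e^{-\mu}-\eta e^{2\mu}-\mu q^{-k}$.

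Let $\nu_j'$ count the tuples in $B_z^j$ with sum in $(B_z\cup\{0\})+S$. Then $\mathrm E[\nu_j']\le(\eta+2\mu q^{-k})M_z^j$. On $\mathcal G$, the image of $B_z$ in $E_z/S$ is a cone with $\nu_j\le\nu_j'$. Let $W_z\supset S$ be cut out by $\rho_z$ independent uniform forms on $E_z/S$. By Lemma~\ref{lem:one} again, both cones are avoided with probability at least
\[
e^{-\mu}\Pr[\mathcal G]-e^{2\mu}(\eta+2\mu q^{-k})\ge e^{-2\mu}-e^{2\mu}(2\eta+3\mu q^{-k})>0.
\]
We have $W_z^\perp\subset W_x$ and $\dim W_z^\perp\le\rho_z\le\rho_z+k\le\dim W_x$. Passing to intermediate subspaces makes the codimensions exact.
\end{proof}

The next lemma extends \cite[Lemma 3.3]{yz1}, which treats a single ball.

\begin{lemma}\label{lem:sphere}
Let $\delta$ be admissible and $\gamma=\varepsilon^2/12$. For an $\F_q$-space $U$, call $(u,z)\in U\oplus\F_q^t$ \emph{atypical} if $|\wt(z)-\delta t|>\gamma t$. Let $B\subset U\oplus\F_q^t$ be a cone in which membership of $(u,z)$ depends only on $u$ and $\wt(z)$. If $B$ has at most $M$ elements, where $M\ge1$, and at most $\eta_0M$ atypical ones, then it is $(M,\,3\eta_0+(t+1)^2e^{-2\gamma^2t})$-sparse.
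\end{lemma}
\begin{proof}
For at most $3\eta_0M^j$ tuples $(b_1,\dots,b_j)$, one of $b_1$, $b_2$ and the sum is an atypical element of $B$. In every other tuple counted by $\nu_j(B)$, the $\F_q^t$-part of the sum has weight at most $(\delta+\gamma)t$.

Write $b_i=(u_i,z_i)$. Fix $b_3,\dots,b_j$, $u_1$, $u_2$ and the weights $\delta_1t,\delta_2t$ of $z_1,z_2$, where $|\delta_i-\delta|\le\gamma$. Then $z_1$ and $z_2$ range over full spheres. At the cost of a factor $(t+1)^2$ in probability, we may instead draw their coordinates independently, each being $0$ with probability $y_i=1-q\delta_i/(q-1)$ and uniform in $\F_q$ otherwise. Each coordinate of the sum is then nonzero with probability at least
\[
(1-1/q)(1-y_1y_2)=\delta_1+\delta_2y_1\ge\delta-\gamma+\varepsilon^2/4=\delta+2\gamma.
\]
By Hoeffding's inequality \cite{hoeffding}, its weight is at most $(\delta+\gamma)t$ with probability at most $e^{-2\gamma^2t}$.
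\end{proof}

\begin{theorem}\label{th:all}
There is $c=c(q,\varepsilon)>0$ with the following property. If $(d_x-1)/n$ and $(d_z-1)/n$ are admissible, $0\le k_2<k_1\le n$, and
\begin{equation}\label{eq:all}
q^{k_1-n}V(n,d_x-1)+q^{-k_2}V(n,d_z-1)\le c\,(k_1-k_2),
\end{equation}
then there is a pure $[[n,k_1-k_2,d_x,d_z]]_q$ CSS code.
\end{theorem}
\begin{proof}
Put $k=k_1-k_2$. Let $B_x,B_z\subset\F_q^n$ be the punctured balls of radii $d_x-1,d_z-1$, and let $M_x,M_z$ be the volumes of the balls. By (\ref{eq:vol}) and Lemma~\ref{lem:sphere} with $U=0$, they are sparse with $\eta=O(e^{-c_1n})$ for a constant $c_1>0$. Take $\rho_x=n-k_1$, $\rho_z=k_2$ and $\mu=ck$.

There is a constant $k_0$ such that (\ref{eq:two}) holds whenever $k\ge k_0$ and $c\le\min\{c_1,\ln q\}/5$. In that case take $C_1=W_x$ and $C_2=W_z^\perp$. We also require $c\le1/k_0$. For $k<k_0$ the left side of (\ref{eq:all}) is then below $1$, and the union bound over a uniformly random nested pair suffices, as in \cite{matsumoto}.
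\end{proof}

The CSS bound of \cite{matsumoto} corresponds to a constant on the right side of (\ref{eq:all}). The asymptotic form of Theorem~\ref{th:all} is as follows.

\begin{corollary}\label{cor:all}
Let $0<\delta_x,\delta_z<1-1/q$ and $R=1-h_q(\delta_x)-h_q(\delta_z)>0$. For every large $n$ there is a pure $[[n,k,\lfloor n\delta_x\rfloor,\lfloor n\delta_z\rfloor]]_q$ CSS code with $\Gamma=\Omega(n^2)$.
\end{corollary}
\begin{proof}
Take the largest $k_1$ and the smallest $k_2$ for which both terms on the left of (\ref{eq:all}) are at most $cRn/4$. Then $k_1-k_2=Rn+o(n)$, so (\ref{eq:all}) holds. Both terms exceed $cRn/(4q)$, and their product is $\Gamma$.
\end{proof}

\section{An existential bound for the CSS codes from group algebras}
In a code invariant under a group $G$, low-weight words come in orbits, and counting orbits can gain a factor $|G|$ \cite{gz,yz3}. Lemma~\ref{lem:two} can gain a factor proportional to the dimension of the space to which it is applied. The two gains multiply if we apply the lemma to a quotient $C^+/C^-$ of invariant codes on which $G$ acts trivially.

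Suppose that $G$ permutes the $n$ coordinates freely. If $|G|$ is prime to $q$, such a quotient has dimension at most $n/|G|$, and the product of the gains is again $n$. We therefore use a group whose order is divisible by the characteristic $p$ of $\F_q$, for which Reed-Muller codes supply larger quotients.

Let $m>q$ be a prime, and let
\[
G_0=(\F_p^a,+),\qquad G=\Z_m\times G_0,\qquad N=|G|=mp^a.
\]
We identify the group algebra $A=\F_q[G]$ with $\F_q^G$, so that its ideals are the translation invariant codes. It is the orthogonal direct sum of the ideal $A_0$ of functions constant on each coset of $\Z_m$ and the ideal $A_1$ of functions summing to zero on each such coset.

The irreducible factors of $y^m-1$ define fields $K_i$ with $A\cong\prod_iK_i[G_0]$. Each factor
\[
K_i[G_0]\cong K_i[y_1,\dots,y_a]/(y_1^p,\dots,y_a^p)
\]
is a local ring, so the $K_i$ are the simple $A$-modules. The factor $A_0$ has residue field $\F_q$, and all other $K_i$ have more than $m$ elements.

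Let $w$ be the largest coefficient of $(1+y+\dots+y^{p-1})^a$. We use the metric $\dist(I,J)=\dim(I+J)-\dim(I\cap J)$ on subspaces, with all dimensions taken over $\F_q$. For a subgroup $H$ of $G$, let $P_H$ be the ideal of functions constant on the cosets of $H$. Let $\mathcal P$ consist of $0$ and all $P_H$, and let $\Delta(J)$ be the distance from $J$ to $\mathcal P$.

\begin{lemma}\label{lem:ideals}
At most $q^{(w+3)i}$ ideals of $A$ have distance $i$ from a given ideal.
\end{lemma}
\begin{proof}
Fix a monomial order. An ideal of $K_j[G_0]$ is generated by a Gr\"obner basis whose leading exponents form an antichain in $\{0,\dots,p-1\}^a$. An antichain in a product of chains is no larger than the largest level \cite{btk}, which here has size $w$. Thus every ideal of $A$ is generated by $w$ elements, and has at most $|K_j|^w$ homomorphisms to $K_j$.

At most $q^e$ of the $K_j$ have dimension $e$. So an ideal has at most $q^{(w+1)e}$ maximal subideals of codimension $e$. Following composition series, it has at most $2^iq^{(w+1)i}\le q^{(w+2)i}$ subideals of codimension $i$. By taking orthogonal complements, the same bound holds for the ideals containing it with codimension $i$. We reach $J$ from $I$ by descending to $I\cap J$ and then ascending, which gives at most $(i+1)q^{(w+2)i}\le q^{(w+3)i}$ possibilities.
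\end{proof}

Next we show that an ideal far from $\mathcal P$ satisfies many three-term relations.

\begin{lemma}\label{lem:structure}
Let $J$ be an ideal and $S\subset G$ an information set of $J$. There are a partition $S=S_0\cup S_1\cup S_2$, a set $S_3\subset G\setminus S$ with $|S_1|=|S_2|=|S_3|=t\ge\Delta(J)/28$, and matrices $\Phi_0,\Phi_1,\Phi_2$ with $\Phi_1,\Phi_2$ invertible, such that
\begin{equation}\label{eq:three}
x_{S_3}=\Phi_0x_{S_0}+\Phi_1x_{S_1}+\Phi_2x_{S_2}\qquad\text{for all }x\in J.
\end{equation}
\end{lemma}
\begin{proof}
Choose sets satisfying (\ref{eq:three}) with $\Phi_1,\Phi_2$ invertible and $t\ge0$ maximal. We must show that $\Delta(J)\le28t$.

Let $e_g$ be the form $x\mapsto x_g$ on $J$, and expand all forms in the basis $\{e_g\mid g\in S\}$. Let $Y$ be the span of the $e_g$ with $g\in S_1\cup S_2\cup S_3$. For $g\notin S\cup S_3$ and $i=1,2$, subtract from $e_g$ a combination of the forms indexed by $S_3$, so as to obtain a form $u_i$ with zero coefficients on $S_i$. Suppose that both $u_1$ and $u_2$ have at least two nonzero coefficients on $S_0$. Then there are distinct $g_1,g_2\in S_0$ such that $u_i$ has a nonzero coefficient at $g_i$. Adding $g_1,g_2,g$ to $S_1,S_2,S_3$ contradicts maximality.

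Hence, modulo $Y$, every $e_g$ is zero or a multiple $\alpha_ge_{g'}$ with $g'\in S_0$. For $g\in S_0$ we choose $g'=g$ and $\alpha_g=1$. Let $P$ be the image of $J$ under $x\mapsto(\alpha_gx_{g'})_{g\in G}$, with entry $0$ in the zero case. It is the sum of $k=\dim J-2t$ lines with disjoint supports, which we call its \emph{parts}. The map fixes every $x$ annihilated by $Y$, so $\dim(J\cap P)\ge\dim J-3t$ and $\dist(J,P)\le4t$. Since $gJ=J$, we obtain $\dist(P,gP)\le8t$, that is, $\dim(P\cap gP)\ge k-4t$ for all $g\in G$.

Form a bipartite graph by joining a part of $P$ to a part of $gP$ when their supports meet. A connected component contributes at most $1$ to $\dim(P\cap gP)$. A component with fewer than three vertices contributes only if it consists of two equal parts. If there are $k'$ common parts, then $k-4t\le k'+(2k-2k')/3$, so $k'\ge k-12t$. For a part $\pi$ of $P$, let $\varphi(\pi)$ be the fraction of $g\in G$ for which $g\pi$ is a part of $P$. Averaging over $g$ gives
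\begin{equation}\label{eq:phi}
\sum_\pi(1-\varphi(\pi))\le12t.
\end{equation}

Call $\pi$ \emph{stable} if $\varphi(\pi)>1/2$. If no part is stable, then $\dist(P,0)=k\le24t$ and we are done. Otherwise let $\pi$ be stable, with stabilizer $H$. Any two translates of $\pi$ can be moved simultaneously to parts of $P$, so they are equal or have disjoint supports. The support of $\pi$ is therefore a coset of $H$. As $\gcd(N,q-1)=1$, the group $H$ acts trivially on $\pi$. So the translates of $\pi$ span $P_H$.

Those translates that are parts of $P$ cover $\varphi(\pi)N>N/2$ coordinates. Two different orbits cannot both do this, so these are exactly the stable parts. Their number is $\varphi(\pi)N/|H|$. The number of other translates is $(1-\varphi(\pi))N/|H|$, which is at most twice the contribution of the stable parts to (\ref{eq:phi}). The number of unstable parts is at most twice their own contribution. Hence $\dist(P,P_H)\le24t$ and $\dist(J,P_H)\le28t$.
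\end{proof}

With $\kappa=0$, the next lemma is the known weight bound for balanced codes, see \cite{fanlin,piret}. A saving from three-term relations also appears in \cite[Lemma 3.2]{yz3}, for certain binary cyclic codes whose length is a power of three.

\begin{lemma}\label{lem:weight}
There is $\kappa=\kappa(q,\varepsilon)>0$ such that, for every admissible $\delta$, ideal $J$ and $\ell\ge1$, the number of vectors in $J^\ell$ of weight at most $\delta\ell N$ is at most
\[
q^{\ell(h_q(\delta)\dim J-\kappa\Delta(J))}.
\]
\end{lemma}
\begin{proof}
Let $f(0)=1-\delta$ and $f(c)=\delta/(q-1)$ for $c\in\F_q^*$. Put $F=f^{2/3}$, and extend both functions multiplicatively to vectors. The inequality of arithmetic and geometric means gives
\[
\zeta=\sum_{c_1+c_2+c_3=0}F(c_1)F(c_2)F(c_3)<\sum_{c_1+c_2+c_3=0}\frac13\sum_{i<j}f(c_i)f(c_j)=1,
\]
where strictness comes from the term $(0,1,-1)$. By compactness, $\zeta\le q^{-28\kappa}$ for some $\kappa>0$ and all admissible $\delta$.

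Use the notation of Lemma~\ref{lem:structure}. The Fourier transform $\hat F$ on $\F_q^t$ is nonnegative, because $F(0)\ge F(1)$. Fourier inversion and H\"older's inequality give, for every $y\in\F_q^t$,
\begin{align*}
\sum_{x_1,x_2}F(x_1)F(x_2)F(y+\Phi_1x_1+\Phi_2x_2)
&\le q^{-t}\sum_\xi\hat F(\Phi_1^T\xi)\hat F(\Phi_2^T\xi)\hat F(\xi)\\
&\le q^{-t}\sum_\xi\hat F(\xi)^3=\zeta^t.
\end{align*}
Thus $\Psi(x)=f(x_{S_0})F(x_{S_1})F(x_{S_2})F(x_{S_3})$ satisfies $\sum_{x\in J}\Psi(x)\le\zeta^t$.

Choose one of the vectors to be counted uniformly at random, and let $X\in J$ be the first of its $\ell$ entries. By symmetry and subadditivity of the $q$-ary entropy $\mathrm H$, the count is at most $q^{\ell\,\mathrm H(X)}$. Symmetry also gives $\Pr[X_g\ne0]\le\delta$, so $\mathrm E[-\log_qf(X_g)]\le h_q(\delta)$ for every $g$. By Gibbs' inequality,
\[
\mathrm H(X)\le\mathrm E[-\log_q\Psi(X)]+\log_q\sum_{x\in J}\Psi(x)\le h_q(\delta)\dim J-28\kappa t.\qedhere
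\]
\end{proof}

\begin{lemma}\label{lem:sums}
Let $\delta$ be admissible, $m$ sufficiently large and $1\le L\le\sqrt m$. Divide $mL$ coordinates into $L$ blocks of size $m$. The number of vectors of weight at most $\delta mL$ with a prescribed sum on each block is at most $4q^{-L}V(mL,\lfloor\delta mL\rfloor)$.
\end{lemma}
\begin{proof}
By (\ref{eq:vol}), weights below $\varepsilon mL/2$ account for at most a fraction $q^{-L}$ of the ball. Let $v$ be uniform on a sphere of radius $i=\omega mL$, where $\varepsilon/2\le\omega\le\delta$. Take a character of the $L$ block sums that is nontrivial on exactly $j$ of them. Its mean has modulus at most $mL+1$ times the modulus of the coefficient of $y^i$ in
\[
(1-\omega+\omega y)^{m(L-j)}\bigl(1-\omega-\omega y/(q-1)\bigr)^{mj}.
\]
On $|y|=1$ both bases have modulus at most $1$. If $q>2$, the second has modulus at most $1-\omega/2$. If $q=2$, their product has modulus at most $(1-\omega)^2+\omega^2\le1-\omega$. So, unless $j=0$ or $(q,j)=(2,L)$, the mean has modulus at most $(mL+1)(1-\varepsilon/4)^m\le q^{-L}$. By Fourier inversion, each value of the block sums has probability at most $3q^{-L}$.
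\end{proof}

We write $Q^H$ for the subspace of $Q$ fixed by $H$.

\begin{lemma}\label{lem:rm}
There are ideals $Q_x^-\subset Q_x^+$ and $Q_z^-\subset Q_z^+$ of $A_0$ such that $Q_z^\pm$ is the orthogonal complement of $Q_x^\mp$ in $A_0$, and the following hold for either subscript. The quotient $Q^+/Q^-$ has dimension $w$, the group $G$ acts trivially on it, and
\[
\dim(Q^+)^H\le\frac{\dim Q^+}{|H|}+w\qquad\text{for every subgroup $H$ of $G_0$}.
\]
\end{lemma}
\begin{proof}
View $A_0$ as the functions $\F_p^a\to\F_q$. Let $\RM_j$ be spanned by the monomials of degree at most $j$ with all exponents below $p$, and let $\RM_{-1}=0$. Then $\RM_j^\perp=\RM_{a(p-1)-j-1}$ \cite{dgm}, and translations act trivially on $\RM_j/\RM_{j-1}$. Choose $j$ so that this quotient has dimension $w$, and put $Q_x^+=\RM_j$ and $Q_x^-=\RM_{j-1}$. Their complements form a pair of the same kind.

Now let $j$ be arbitrary and $|H|=p^i$. After a linear change of variables, $\RM_j^H$ is spanned by the monomials of $\RM_j$ in the first $a-i$ variables. Multiplying them by the $p^i$ monomials in the other variables gives distinct monomials of degree at most $j+(p-1)i$. Hence $p^i\dim\RM_j^H\le\dim\RM_j+(p-1)iw\le\dim\RM_j+p^iw$.
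\end{proof}

\begin{theorem}\label{th:main}
Let $0<\delta_x,\delta_z<1-1/q$ and $R=1-h_q(\delta_x)-h_q(\delta_z)>0$. There are $c>0$ and a sequence of pure $[[n,k_1-k_2,d_x,d_z]]_q$ CSS codes with $n\to\infty$, $d_x/n\to\delta_x$ and $d_z/n\to\delta_z$, whose classical codes $C_2\subset C_1$ have dimensions $k_2,k_1$ satisfying
\[
q^{k_1-n}V(n,d_x-1)\ge c\,n\sqrt{\log n},\qquad q^{-k_2}V(n,d_z-1)\ge c\,n\sqrt{\log n}.
\]
In particular, $\Gamma\ge c^2n^2\log n$.
\end{theorem}
\begin{proof}
We construct one code for each large prime $m$. Limits refer to $m\to\infty$, and constants depend only on $q$, $\delta_x$ and $\delta_z$.

\medskip\noindent\emph{Step 1: parameters.}
Choose $\varepsilon$ with $2\varepsilon\le\delta_x,\delta_z\le1-1/q-2\varepsilon$, and fix an integer $\ell_0\ge\max\{6/R,3/\kappa\}$. Let $a$ be the largest integer for which $q^{2w^2}\le m^{1/10}$. Put
\begin{gather*}
\ell=\ell_0w,\qquad b=2w,\qquad s=bw,\qquad t=\lfloor s/8\rfloor,\\
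L=\ell p^a,\qquad n_0=\ell N=mL,\qquad n=n_0+t.
\end{gather*}
Increasing $a$ by one multiplies $w$ by at most $p$, and $w\le p^a\le(a(p-1)+1)w$. Also $G$ has at most $2p^{a^2}$ subgroups. Therefore
\begin{equation}\label{eq:sizes}
\begin{gathered}
q^s\le m^{1/10},\qquad w=\Theta(\sqrt{\log m}),\qquad p^a=o(\log m),\\
\log m=O(L),\qquad L=o(w\log m),\qquad|\mathcal P|=m^{o(1)}.
\end{gathered}
\end{equation}
Let $r_x=\lfloor\ell h_q(\delta_x)\rfloor$, $r_z=\lfloor\ell h_q(\delta_z)\rfloor$, $u_z=r_z+b$ and $u_x=\ell-b-u_z$. Since $\ell R\ge3b$, we have $u_x\ge r_x+b$.

\medskip\noindent\emph{Step 2: random invariant codes.}
Let $\tau$ be uniform in $\mathrm{GL}_\ell(A)$. Its adjoint for the standard inner product on $A^\ell=\F_q^{n_0}$ is obtained by transposing and inverting group elements. So the inverse $\tau^*$ of the adjoint is also uniform in $\mathrm{GL}_\ell(A)$. Define
\begin{align*}
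Y_x&=\tau(A_1^{\ell-r_x}\times0^{r_x}),&T_x^\pm&=\tau\bigl(A_0^{u_z}\times(Q_x^\pm)^b\times0^{u_x}\bigr),\\
Y_z&=\tau^*(0^{r_z}\times A_1^{\ell-r_z}),&T_z^\pm&=\tau^*\bigl(0^{u_z}\times(Q_z^\pm)^b\times A_0^{u_x}\bigr),
\end{align*}
where the exponents denote direct products. The orthogonal complement of $Y_z$ in $A_1^\ell$ lies in $Y_x$, and that of $T_z^\pm$ in $A_0^\ell$ is $T_x^\mp$.

Until Step 5 we treat either subscript and omit it. Put $C^\pm=Y\oplus T^\pm$. These codes are $G$-invariant, their sizes do not depend on $\tau$, and $G$ acts trivially on the $s$-dimensional space $C^+/C^-$.

For $v\in A^\ell$, write $v=v_1+v_0$ with $v_i\in A_i^\ell$. Prescribing $v_0$ is the same as prescribing the sums of $v$ on the $L$ orbits of $\Z_m$. Let $I(v)$ be the ideal generated by the entries of $v$. We claim that
\begin{equation}\label{eq:prob}
\Pr[v_1\in Y]\le2q^{-r\dim I(v_1)},\qquad\Pr[v_0\in T^+]\le2q^{-(r+b)\dim I(v_0)}.
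\end{equation}
Indeed, each event forces $j$ given rows of a uniform invertible matrix to annihilate the vector, where $j=r$ or $j=r+b$. These rows form a uniform $j\times\ell$ matrix over $A$, conditioned to have rank $j$ over every $K_i$. As $j\le\ell-b$, the condition has probability at least $1-\sum_i|K_i|^{-b}\ge1/2$. Without the condition, the products of the rows with a vector $v$ are independent and uniform in $I(v)$. This proves (\ref{eq:prob}). Moreover, $Y$ is independent of $(T^-,T^+)$, since $\mathrm{GL}_\ell(A)=\mathrm{GL}_\ell(A_1)\times\mathrm{GL}_\ell(A_0)$.

Let $D$ be the largest integer such that
\[
\lambda=q^{-n_0}|C^+|\,V(n,D)\le Nq^{s/4}.
\]
We have $\log_q|C^+|=(1-h_q(\delta)+o(1))n$. So $D/n\to\delta$, and $\lambda=\Theta(Nq^{s/4})$ by (\ref{eq:vol}). Put $\theta=h_q(D/n_0)$. Since $V(n_0,D)\le V(n,D)$, (\ref{eq:vol}) also gives
\begin{equation}\label{eq:Lambda}
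\Lambda=q^{(\theta-1)n_0}|C^+|=q^{\theta n_0-r(N-p^a)-L}\,|T^+|=O(n^{3/2}q^{s/4}).
\end{equation}
Taking logarithms, we find
\begin{equation}\label{eq:theta}
(\theta\ell-r)N\le O(L),\qquad\text{and in particular}\qquad\theta\ell-r\le1.
\end{equation}

\medskip\noindent\emph{Step 3: exceptional words.}
Call $v$ \emph{light} if $0<\wt(v)\le D$. We show that, with probability $1-o(1)$, every light $v\in C^+$ has $I(v_1)=A_1$. Let $\mathcal P_1=\{P\cap A_1\mid P\in\mathcal P\}$. Its members other than $0$ and $A_1$ are the ideals $P_H\cap A_1$ for nontrivial subgroups $H$ of $G_0$, and they have dimension $(N-p^a)/|H|$. Four cases must be excluded.

\smallskip
(i) $v_1=0$. Sum over the possible ideals $I(v_0)$ according to their dimension $i$. By Lemmas~\ref{lem:ideals} and~\ref{lem:weight}, (\ref{eq:prob}) and (\ref{eq:theta}), the expected number of such light words in $C^+$ is at most
\[
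2\sum_{i\ge1}q^{(w+3+\theta\ell-r-b)i}\le2\sum_{i\ge1}q^{(4-w)i}=o(1).
\]

(ii) $I=I(v_1)\notin\mathcal P_1$. Let $i$ be the distance from $I$ to $\mathcal P_1$. Every composition factor of $A_1$ has more than $m$ elements, so $i\ge\log_qm$. Ideals split along $A_1\oplus A_0$, so $\Delta(I\oplus A_0)\ge i$. Apply Lemma~\ref{lem:weight} to $I\oplus A_0$. For a given $I$, the expected number of such light words in $C^+$ is at most
\[
2q^{\ell\theta(\dim I+p^a)-\kappa\ell i-r\dim I}\le q^{O(L)-3wi}.
\]
By Lemma~\ref{lem:ideals} and (\ref{eq:sizes}), the sum over all $I$ is at most
\[
|\mathcal P|\,q^{O(L)}\sum_{i\ge\log_qm}q^{(3-2w)i}\le q^{O(L)}m^{-w}=o(1).
\]

(iii) $I(v_1)=P_H\cap A_1$ for a nontrivial $H\subset G_0$, and $H$ does not fix $v_0$. Fix $H$ and $v_0$, and take $f$ as in the proof of Lemma~\ref{lem:weight} with parameter $D/n_0$. A light word has $f(v)\ge q^{-\theta n_0}$. So the number of light words in $v_0+P_H^\ell$ is at most
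\[
q^{\theta n_0/|H|}\prod_{\mathcal O}\ \sum_{c\in\F_q}\ \prod_{g\in\mathcal O}f(v_0(g)+c)^{1/|H|},
\]
where $\mathcal O$ runs over the $H$-orbits of coordinates. By H\"older's inequality, each sum over $c$ is at most $1$. If $v_0$ is not constant on $\mathcal O$, we group two coordinates where it differs, and the same inequality gives the bound $\beta^{2/|H|}$ with
\[
\beta=\sum_c\sqrt{f(c)f(c+1)}=1-\bigl(\sqrt{f(0)}-\sqrt{f(1)}\bigr)^2=1-\Omega(1).
\]
There are at least $m$ such orbits, because $\Z_m$ fixes $v_0$. We multiply by the probability in (\ref{eq:prob}), use (\ref{eq:theta}), and sum over $H$ and the at most $q^L$ choices of $v_0$. The expected number is at most $|\mathcal P|\,q^{O(L)}\beta^{2m/p^a}=o(1)$.

\smallskip
(iv) $I(v_1)=P_H\cap A_1$ for a nontrivial $H\subset G_0$, and $H$ fixes $v_0$. Then $v$ is an $|H|$-fold repetition of a word with $L/|H|$ blocks of size $m$ and weight at most $D/|H|$. Condition on $T^+$. Lemma~\ref{lem:rm} gives $\dim(T^+)^H\le(\dim T^+)/|H|+s$. By Lemma~\ref{lem:sums}, (\ref{eq:vol}), (\ref{eq:prob}) and (\ref{eq:Lambda}), the expected number of such light words in $C^+$ for a given $H$ is at most
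\[
8\,|(T^+)^H|\,q^{(\theta n_0-L-r(N-p^a))/|H|}\le8q^s\Lambda^{1/|H|}=O(n^{3/4}q^{9s/8})=O(m^{7/8}).
\]
Since $v_1\ne0$ and $m$ is prime, these words come in $\Z_m$-orbits of size $m$. So the probability that one exists for some $H$ is $O(|\mathcal P|\,m^{-1/8})=o(1)$.

\medskip\noindent\emph{Step 4: a sparse cone.}
We append $t$ coordinates fixed by $G$, in order to use Lemma~\ref{lem:sphere}. Call $(v,z)\in C^+\oplus\F_q^t$ \emph{bad} if $I(v_1)=A_1$ and $\wt(v)+\wt(z)\le D$. For fixed $z$, Lemma~\ref{lem:sums} and (\ref{eq:prob}) bound the expected number of bad pairs with $v\in C^\pm$ by
\[
8\,|T^\pm|\,q^{-L-r(N-p^a)}V(n_0,D-\wt(z))=8q^{-n_0}|C^\pm|\,V(n_0,D-\wt(z)).
\]
The sum of $V(n_0,D-\wt(z))$ over all $z$ is $V(n,D)$. The atypical $z$, for the parameter $D/n$ in Lemma~\ref{lem:sphere}, contribute a fraction $e^{-\Omega(t)}$ of this sum. To see this, note that by (\ref{eq:vol}) all but a fraction $e^{-\Omega(n)}$ of the ball has weight at least $D-\gamma n/2$. On each sphere of such a weight, the last $t$ coordinates are atypical with probability at most $2e^{-\gamma^2t/2}$, by Hoeffding's inequality for sampling without replacement \cite{hoeffding}.

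The group $G$ acts freely on the bad pairs, since an element fixing $v$ acts trivially on $I(v_1)=A_1$, and $G$ acts faithfully on $A_1$. So the expected number of bad orbits is at most $8\lambda/N\le8q^{s/4}$. The expected number with $v\in C^-$ is at most $8q^{-3s/4}$, and that of atypical ones is at most $q^{s/4}e^{-\Omega(s)}$. By Markov's inequality, the following all hold with probability at least $3/4-o(1)$:
\begin{itemize}
\item every light $v\in C^+$ has $I(v_1)=A_1$;
\item no bad pair has $v\in C^-$;
\item there are at most $32q^{s/4}$ bad orbits, of which at most $q^{s/4}e^{-\Omega(s)}$ are atypical.
\end{itemize}
We fix $\tau$ for which they hold for both subscripts.

Let $E=(C^+/C^-)\oplus\F_q^t=(T^+/T^-)\oplus\F_q^t$. Let $B\subset E$ be the image of the set of nonzero $(v,z)\in C^+\oplus\F_q^t$ of weight at most $D$. Such a pair is bad or has $v=0$, and in both cases its image is nonzero. Thus $B$ is a cone, and membership of $(u,z)$ depends only on $u$ and $\wt(z)$. Each bad orbit has a single image, because $G$ acts trivially on $E$. The pairs with $v=0$ number at most $q^{s/8}$. By Lemma~\ref{lem:sphere}, $B$ is $(M,e^{-c_2s})$-sparse with $M=33q^{s/4}$ and a constant $c_2>0$.

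\medskip\noindent\emph{Step 5: the nested pair.}
By Step 2, the standard inner product on $A_0^\ell\oplus\F_q^t$ induces a perfect pairing of $E_x$ and $E_z$, which have dimension $s+t$. Put $\mu=s\min\{c_2,(\ln q)/2\}/5$, and let $\rho_x=\rho_z=\rho$ be the least integer with $Mq^{-\rho}\le\mu$. For large $m$ we have $0\le\rho\le s/4$. Hence $s+t-2\rho\ge s/2$, and (\ref{eq:two}) holds.

Take $W_x,W_z$ from Lemma~\ref{lem:two}, and let $\tilde W_x\subset T_x^+\oplus\F_q^t$ and $\tilde W_z\subset T_z^+\oplus\F_q^t$ be their preimages. Define
\[
C_1=Y_x\oplus\tilde W_x,\qquad C_2=(Y_z\oplus\tilde W_z)^\perp.
\]
The orthogonal complement of $\tilde W_z$ in $A_0^\ell\oplus\F_q^t$ is the preimage of $W_z^\perp\subset W_x$, and that of $Y_z$ in $A_1^\ell$ lies in $Y_x$. Hence $C_2\subset C_1$. Since $W_x$ and $W_z$ avoid the cones, $C_1$ and $C_2^\perp$ have minimum distances at least $d_x=D_x+1$ and $d_z=D_z+1$. Finally $|C_1|=|C_x^+|q^{t-\rho}$, so
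\[
q^{k_1-n}V(n,d_x-1)=\lambda_xq^{-\rho}=\Theta(Ns)=\Theta(ns/\ell)=\Theta(nw)=\Theta(n\sqrt{\log n}).
\]
The same computation applies to $C_2^\perp$.
\end{proof}

Theorem~\ref{th:main} has the following consequences for the number of encoded qudits and for classical codes.

\begin{corollary}\label{cor:main}
The codes of Theorem~\ref{th:main} encode
\[
k\ge n\bigl(1-h_q(d_x/n)-h_q(d_z/n)\bigr)+3\log_qn+\log_q\log n-O(1)
\]
qudits. Moreover, for every prime power $q$ and $0<\delta<1-1/q$, there are $c>0$ and a sequence of linear codes $C\subset\F_q^n$ of minimum distance at least $d$, with $n\to\infty$ and $d/n\to\delta$, such that
\[
|C|\ge c\,n\sqrt{\log n}\,\frac{q^n}{V(n,d-1)}.
\]
\end{corollary}
\begin{proof}
The first claim follows from $\Gamma=\Omega(n^2\log n)$ and (\ref{eq:vol}). For the second, take $C=C_1$ with $\delta_x=\delta$ and $\delta_z>0$ small enough that $R>0$.
\end{proof}

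\begin{remark}
In place of $3\log_qn+\log_q\log n$, the bounds of \cite{matsumoto} give $\log_qn$. Two classical codes with the factor $n$ of \cite{gz,jv,saglam,vw,yz2,yz3} account for $3\log_qn$. Since CSS codes are stabilizer codes, our results improve both bounds of \cite{matsumoto}. The quantum bound of \cite{yz2} concerns a different set of errors and is not directly comparable.

The improvements leave the limiting rate $1-h_q(\delta_x)-h_q(\delta_z)$ unchanged. They do not supersede algebraic geometry codes for the large alphabets and distances at which those have a higher rate. Like the theorem of \cite{gz}, Theorem~\ref{th:main} holds along a sequence of lengths and distances, whereas Corollary~\ref{cor:all} covers every large length. We have not optimized the constants and make no claim about short codes.
\end{remark}

\end{document}
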